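\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\heading}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subheading}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Cohomology classes with no generic splitting variety}

In \S 2 of \cite{Krashen}, Krashen defines generic splitting varieties for classes in the Galois cohomology of an arbitrary commutative group scheme, and takes stock of the supply:
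\begin{quote}\small
For non-symbols in degree at least $2$, the Severi-Brauer variety gives the only known example of a generic splitting variety for a general class $\alpha\in H^2(F,\mu_\ell)=\mathrm{Br}(F)_\ell$.
\end{quote}
A generic splitting variety for $\alpha\in H^n(F,G)$ is a variety $Y$ over $F$ which has a point in an extension field $L$ exactly when $\alpha_L=0$. The model is the theorem of Ch\^atelet and Amitsur \cite{Amitsur}, which provides one for every class in $H^2(F,\Gm)$. Krashen extends this to $H^2(F,G)$ for all $G$ of multiplicative type. Existence in higher degrees, and for other groups, was left open.

We show that the answer is negative. For the multiplicative group it is as negative as it could be: {\em if $F$ is finitely generated over $\Q$ and contains $\sqrt{-1}$, and if $n\geq 3$, then no nonzero class in $H^n(F,\Gm)$ has a generic splitting variety.} It does not help to allow extensions of degree prime to $p$, or to ask only for a generic splitting field, of any transcendence degree. In fact the splitting fields cannot be described by any set of first-order sentences. The same holds for $H^n(F,\Q/\Z(j))$ whenever $n\geq 2$ and $j\neq n-1$.

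We also find that Krashen's theorem is best possible in degree $2$. Over a finitely generated field of characteristic zero, a commutative algebraic group has generic splitting varieties for all degree $2$ classes over all extension fields if and only if it is affine. In degree $n\geq 3$ existence fails unless the identity component is a vector group.

The mechanism can be seen in an example. Let $p$ be an odd prime, let $F=\Q(\mu_p)(x,y,z)$, and let $a\in H^3(F,\mu_p)$ be the symbol $(x,y,z)$. For a primitive $p^m$-th root of unity $\zeta$, embed $F$ in $L=\Q(\zeta)(w,y,z)$ by $x=\zeta w^p$. Over $L$ the class $a$ becomes $(\zeta,y,z)$. This survives in $H^3(L,\mu_{p^m})$ but dies in $H^3(L,\mu_{p^{m+1}})$. So each of these fields splits the image of $a$ in $H^3(F,\Gm)$, and we have to go further and further up the tower of coefficients to see it. On a variety, noetherian induction shows that one fixed stage of the tower would serve for all points. Our task is to produce such fields for an arbitrary class, and to decide for which coefficients they exist.

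The positive results which I know, besides those already mentioned, concern finite coefficients. A symbol modulo $2$ is generically split by its Pfister quadric, and Rost's norm varieties do the same for symbols modulo $p$ up to extensions of degree prime to $p$ (\cite{SJ}, \cite{KM}). For any class with finite coefficients, Demarche and Florence \cite{DF} construct a countable family of varieties such that $L$ splits the class if and only if some member has an $L$-point. Applying their result at each stage of the tower gives a countable family for our classes too. What we prove is that no finite family will do.

The coboundary which kills $(\zeta,y,z)$ is not new. It is the device behind Tate's theorem that $H^2(K,\Q/\Z)=0$ for number fields (\cite{Serre} \S 6). We also use a comparison theorem of Kahn \cite{Kahn} which rests on a lemma of Tate. For a different way in which an infinite Galois image on torsion points prevents a finiteness statement, see Brosnan and Sreekantan \cite{BS} on essential dimension.

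One case is {\em not} decided here, namely that of a finite group $G$ in degree $n\geq 3$. Our obstruction vanishes there. By Theorem \ref{groups} it is the only case which remains over finitely generated fields of characteristic zero.

The sections are as follows. In \S 1 we define the level of a splitting field, and the monodromy group of a divisible module. In \S 2 we show that any kind of generic splitting bounds the level, and that so does finite monodromy. In \S 3 we construct field extensions over which a given symbol acquires a prescribed first entry, and compute a coboundary. In \S 4 these are combined to show that infinite monodromy makes the level unbounded. In \S 5 we treat $\Gm$ and the twists of $\Q/\Z$. In \S 6 we treat abelian varieties and general commutative groups, and reformulate the outcome in terms of stacks.

\bigskip

All fields have characteristic zero. We write $\Gamma_L$ for the absolute Galois group of $L$, and $\chi$ for the $p$-adic cyclotomic character. The prime $p$ and the degree $n\geq 2$ are fixed. When $\mu_p\subset L$ we choose a primitive $p$-th root of unity and use it to suppress Tate twists modulo $p$. We then write $H^i(L)$ for $H^i(L,\Z/p)$, and $(a_1,\ldots,a_i)$ for the cup product of the Kummer classes of $a_1,\ldots,a_i\in L^\times$. Such a class is a {\em symbol}.

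Two deep theorems are used, in the following form.

\smallskip\noindent
(NR)\, The norm residue map $K^M_i(L)/p^t\to H^i(L,\Z/p^t(i))$ is an isomorphism for all $i$ and $t$ (Rost and Voevodsky, \cite{Voevodsky}).

\smallskip\noindent
(KS)\, If $\sigma$ is a nonzero symbol in $K^M_n(K)/p$ and $X$ is a norm variety for $\sigma$, then the kernel of $K^M_*(K)/p\to K^M_*(K(X))/p$ is the ideal generated by $\sigma$ (\cite{WZ} Theorem 0.1(a); see \cite{OVV} for $p=2$, and \cite{MS}). Norm varieties exist when $K$ has no nontrivial finite extension of degree prime to $p$ \cite{SJ}.

\heading{Definitions}

Let $\alpha$ be a Galois cohomology class over $F$. An extension field $L/F$, not necessarily algebraic, is a {\em splitting field} if $\alpha_L=0$. We consider four ways in which the splitting fields might be controlled.
\newline
---A {\em generic splitting variety} is an $F$-scheme $Y$ of finite type such that $Y(L)\neq\emptyset$ if and only if $\alpha_L=0$. We do not ask for it to be smooth, proper or connected.
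\newline
---If $\alpha$ is $p$-primary, a {\em $p$-generic splitting variety} is an $F$-scheme $Y$ of finite type such that $\alpha_L=0$ if and only if $Y$ has a point in some finite extension of $L$ of degree prime to $p$.
\newline
---A {\em generic splitting field} is a splitting field $K$ which has an $F$-place to every splitting field.
\newline
---The splitting fields are {\em axiomatizable} if they are the models of a set of first-order sentences in the language of rings with constants from $F$.

We say that $\alpha$ has {\em no generic splitting} if none of these possibilities occurs (the second being considered only for primary classes).

By a {\em divisible module} we mean a discrete $\Gamma_F$-module $D$ whose underlying group is $(\Q_p/\Z_p)^r$ with $r\geq 1$. Let $D_t$ be the subgroup killed by $p^t$, let $T=\varprojlim D_t$ be the Tate module, and put
$$
\Lambda=T\otimes\Z_p(1-n),\qquad\mbox{so that}\qquad D_t=(\Lambda/p^t)\otimes\Z/p^t(n-1).
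$$
Let $\rho:\Gamma_F\to GL(\Lambda)$ be the action. Its image $M$ is the {\em monodromy group} of $D$ in degree $n$. Let $F_\rho$ be the fixed field of the kernel, so that $\Gal(F_\rho/F)=M$. Note that the twist makes $M$ depend on $n$. For $D=\mu_{p^\infty}$ we have $\rho=\chi^{2-n}$, which is trivial for $n=2$.

Suppose $\alpha\in H^n(F,D)$. Since $H^n(L,D)=\varinjlim H^n(L,D_t)$ for every $L$, we can choose $s$ and a class $a\in H^n(F,D_s)$ mapping to $\alpha$. A field $L$ splits $\alpha$ if and only if $a$ dies in $H^n(L,D_t)$ for some $t\geq s$. The least such $t$ is the {\em level} of $L$. Say that $\alpha$ is {\em bounded} if the levels of its splitting fields are bounded, and {\em unbounded} otherwise.

\begin{lemma}\label{choice}
Boundedness does not depend on the choice of $s$ and $a$. If $\alpha$ becomes unbounded over some extension of $F$, then it is unbounded.
\end{lemma}
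\pf
Two choices have the same image in $H^n(F,D_u)$ for some $u$, so the two levels of a field agree as soon as one of them exceeds $u$. For the second statement, a splitting field of $\alpha_{F'}$ is a splitting field of $\alpha$, and its level is the same from either point of view.
\eop

\heading{Basic properties}

We keep the notations $D$, $\alpha$, $a$ and $s$.

\begin{proposition}\label{bounds}
Let ${\cal L}$ be a collection of splitting fields of $\alpha$. The level is bounded on ${\cal L}$ in each of the following cases.
\newline
(1)\, There is an $F$-scheme $Y$ of finite type, all of whose residue fields split $\alpha$, such that every $L\in{\cal L}$ has a finite extension $L'$ of degree prime to $p$ with $Y(L')\neq\emptyset$.
\newline
(2)\, There is a splitting field $K$ which has an $F$-place to every $L\in{\cal L}$.
\newline
(3)\, Every ultraproduct of a sequence of members of ${\cal L}$ splits $\alpha$.
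\end{proposition}
\pf
For (1) we use the compactness argument of \cite{Krashen} \S 3. Let $Z\subset Y$ be an integral closed subscheme. The class $a$ dies in $H^n(F(Z),D_t)$ for some $t$. Etale cohomology commutes with filtered limits of affine schemes, so $a$ dies in $H^n(U,D_t)$ for some dense open $U\subset Z$, and hence at every point of $U$. By noetherian induction a single $t$ works for all the residue fields of $Y$. If $Y(L')\neq\emptyset$ then $a$ dies in $H^n(L',D_t)$. By the transfer it dies in $H^n(L,D_t)$.

For (2), let $t$ be the level of $K$. A place to $L$ gives a valuation of $K$, trivial on $F$, whose residue field $\kappa$ embeds in $L$ over $F$. Among the algebraic extensions of the henselization of $K$ which have residue field $\kappa$, choose a maximal one $K'$. Its value group is divisible, since otherwise we could adjoin a radical without changing the residue field. There is no defect in residue characteristic zero, so every finite extension of $K'$ is unramified. Thus $\Gamma_{K'}\cong\Gamma_\kappa$, compatibly with the maps to $\Gamma_F$. Since $a$ dies in $H^n(K',D_t)$, it dies in $H^n(\kappa,D_t)$ and then in $H^n(L,D_t)$.

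For (3), suppose that $L_j\in{\cal L}$ has level at least $j$, and let $L$ be the ultraproduct for a nonprincipal ultrafilter. By hypothesis $a$ dies in $H^n(L,D_t)$ for some $t$. It therefore dies in $H^n(\mathrm{Spec}\,R,D_t)$ for some finitely generated $F$-subalgebra $R\subset L$. As $R$ is finitely presented over $F$, there are $F$-homomorphisms $R\to L_j$ for infinitely many $j$. These $L_j$ have level at most $t$, a contradiction.
\eop

\begin{corollary}\label{nogeneric}
An unbounded class has no generic splitting.
\end{corollary}
\pf
Take for ${\cal L}$ the collection of all splitting fields. A generic or $p$-generic splitting variety would put us in case (1), and a generic splitting field in case (2). An axiomatizable collection is closed under ultraproducts, which is case (3).
\eop

The reason for the twist in the definition of $\Lambda$ is the following consequence of (NR).

\begin{lemma}\label{bk}
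For any field $L$ the group
$$
H^{n-1}(L,\Q_p/\Z_p(n-1))=K^M_{n-1}(L)\otimes\Q_p/\Z_p
$$
is divisible, and $H^n(L,\Z/p(n-1))\to H^n(L,\Z/p^t(n-1))$ is injective for all $t\geq 1$.
\end{lemma}
\pf
The first statement is the limit of (NR). By (NR) again, reduction modulo $p^{t-1}$ is surjective on $H^{n-1}(L,\Z/p^t(n-1))$. The second statement follows from the long exact sequence.
\eop

\begin{proposition}\label{finite}
Suppose that $M$ is finite, and let $p^c$ be the largest power of $p$ dividing its order. Then every splitting field of $\alpha$ has level at most $s+c$.
\end{proposition}
\pf
Let $L$ be a splitting field and let $E=LF_\rho$. The degree $e=[E:L]$ divides the order of $M$. Over $E$ the module $D$ is a sum of copies of $\Q_p/\Z_p(n-1)$, so $H^{n-1}(E,D)$ is divisible. Its image under the transfer is a divisible subgroup of $H^{n-1}(L,D)$ which contains $eH^{n-1}(L,D)$.

Let $\partial$ be the coboundary of the sequence
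$$
0\to D_s\to D\stackrel{p^s}{\longrightarrow}D\to 0 .
$$
Since $\alpha_L=0$ we have $a_L=\partial x$ with $x\in H^{n-1}(L,D)$. By the previous paragraph we can write $ex=ep^sy$ with $y\in H^{n-1}(L,D)$. Then $x'=x-p^sy$ has the same coboundary as $x$. It is killed by $e$, hence by $p^c$, so it comes from $H^{n-1}(L,D_c)$. Thus $a_L$ is a coboundary for the sequence $0\to D_s\to D_{s+c}\to D_c\to 0$, and it dies in $H^n(L,D_{s+c})$.
\eop

So when the monodromy is finite, $\alpha$ has the same splitting fields as a class with finite coefficients.

\heading{Symbols}

In this section all fields contain $\mu_p$. We first record that symbols can be killed without killing anything else.

\begin{lemma}\label{kill}
Given symbols $\theta_1,\ldots,\theta_N\in H^n(K)$, there is an extension $L/K$ such that the kernel of $H^n(K)\to H^n(L)$ is exactly their linear span.
\end{lemma}
\pf
Suppose that $N=1$ and $\theta_1\neq 0$. Passing to a maximal algebraic extension of degree prime to $p$ is injective on $H^n$. After doing so, take for $L$ the function field of a norm variety for $\theta_1$. By (KS) and (NR), the kernel in degree $n$ is the line spanned by $\theta_1$. In general treat the symbols one after another, doing nothing when the next one has already become zero.
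\eop

The next lemma puts a prescribed class into the first entry of a symbol, while keeping the symbol nonzero.

\begin{lemma}\label{slot}
Let $K_\infty/K$ be an extension, and let $\lambda\in H^1(K)$ be a nonzero class which dies over $K_\infty$. Let $\sigma_1,\ldots,\sigma_k\in H^n(K)$ be symbols whose images in $H^n(K_\infty)$ are linearly independent. Then there are an extension $L/K$ and elements $t_2,\ldots,t_n\in L^\times$ such that, in $H^n(L)$,
$$
\sigma_1=\lambda\cup(t_2,\ldots,t_n)\neq 0,\qquad \sigma_2=\cdots=\sigma_k=0 .
$$
\end{lemma}
\pf
Write $\sigma_1=(a_1,\ldots,a_n)$ and $\lambda=(z)$. Over the rational function field $K'=K(t_2,\ldots,t_n)$ consider the symbols
$$
\tau_i=(a_1,t_2,\ldots,t_i,a_{i+1},\ldots,a_n)\quad(1\leq i\leq n),\qquad
\tau_{n+1}=(z,t_2,\ldots,t_n).
$$
In particular $\tau_1=\sigma_1$. We claim that $\tau_1,\ldots,\tau_{n+1},\sigma_2,\ldots,\sigma_k$ are linearly independent in $H^n(K')$.

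For $S\subset\{2,\ldots,n\}$ let $t_S$ be the cup product of the $(t_i)$ with $i\in S$. The map
$$
\bigoplus_S H^{n-|S|}(K)\to H^n(K'),\qquad (y_S)\mapsto\sum_S y_S\cup t_S
$$
is injective, because it becomes an isomorphism when $K'$ is replaced by the iterated Laurent series field $K((t_2))\cdots((t_n))$. Each of our classes lies in a single summand, and we look at the summands in turn.

The classes in the summand $S=\emptyset$ are $\sigma_1,\ldots,\sigma_k$, which are independent. For $1<i<n$ the only class in the summand $S=\{2,\ldots,i\}$ is $\tau_i$. Its coefficient $\pm(a_1,a_{i+1},\ldots,a_n)$ is nonzero, since $\sigma_1$ is a multiple of it. The classes in the summand $S=\{2,\ldots,n\}$ are $\tau_n$ and $\tau_{n+1}$, with coefficients $(a_1)$ and $\lambda$. These are independent, because $(a_1)$ is nonzero over $K_\infty$ whereas $\lambda$ is a nonzero class which dies there. This proves the claim.

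Two consecutive $\tau_i$ differ in only one entry, so their difference is a symbol. Apply Lemma \ref{kill} over $K'$ to the symbols
$$
\tau_2-\tau_1,\ \ldots,\ \tau_{n+1}-\tau_n,\ \sigma_2,\ \ldots,\ \sigma_k .
$$
By the claim, $\tau_1$ is not in their span. Over the resulting field we have $\tau_1=\tau_{n+1}\neq 0$ and $\sigma_2=\cdots=\sigma_k=0$.
\eop

\subheading{The coboundary}

When $\Gamma_L$ acts trivially on $\Lambda/p$, we identify $H^n(L,D_1)$ with $H^n(L)\otimes\Lambda/p$.

\begin{lemma}\label{coboundary}
Let $L$ be an extension of $F$. Suppose that there are an integer $m\geq 1$, an endomorphism $X$ of $\Lambda$ and a character $\lambda:\Gamma_L\to\Z/p$ such that
$$
\rho(\gamma)\equiv 1+p^m\lambda(\gamma)X\pmod{p^{m+1}}\qquad\mbox{for all }\gamma\in\Gamma_L .
$$
(1)\, The map $H^n(L,D_1)\to H^n(L,D_m)$ is injective.
\newline
(2)\, If $v\in X(\Lambda/p)$ and $t_2,\ldots,t_n\in L^\times$, then $(\lambda\cup(t_2,\ldots,t_n))\otimes v$ dies in $H^n(L,D_{m+1})$.
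\end{lemma}
\pf
The action on $\Lambda/p^m$ is trivial. Hence $D_1\subset D_m$ is a sum of copies of $\Z/p(n-1)\subset\Z/p^m(n-1)$, and (1) follows from Lemma \ref{bk}.

For (2) choose $e\in\Lambda$ with $Xe\equiv v$ modulo $p$, and consider
$$
0\to\Lambda/p\stackrel{p^m}{\longrightarrow}\Lambda/p^{m+1}\to\Lambda/p^m\to 0 .
$$
The image $\bar e$ of $e$ in $\Lambda/p^m$ is invariant. Its coboundary is the cocycle
$$
\gamma\mapsto p^{-m}(\rho(\gamma)e-e)=\lambda(\gamma)v,
$$
that is, $\lambda\otimes v$. Tensoring the sequence with the free $\Z/p^{m+1}$-module $\Z/p^{m+1}(n-1)$ gives
$$
0\to D_1\to D_{m+1}\to D_m\to 0 .
$$
Let $x\in H^{n-1}(L,\Z/p^{m+1}(n-1))$ be the cup product of the Kummer classes of $t_2,\ldots,t_n$ modulo $p^{m+1}$. Coboundaries are compatible with cup products, so
$$
\partial(\bar e\cup x)=\partial(\bar e)\cup x=(\lambda\cup(t_2,\ldots,t_n))\otimes v .
$$
This class therefore dies in $H^n(L,D_{m+1})$.
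\eop

\heading{Infinite monodromy}

We will use the following consequence of the binomial theorem. If $g=1+p^mX$ with $m\geq 2$, and if $u\in\Z_p$ and $j\geq 0$, then
\begin{equation}\label{power}
g^{up^j}\equiv 1+p^{m+j}uX\pmod{p^{m+j+1}} .
\end{equation}
In particular, if $X$ is nonzero modulo $p$ then $g$ topologically generates a group isomorphic to $\Z_p$.

\begin{proposition}\label{levels}
Suppose that $\mu_p\subset F$, that $M$ acts trivially on $\Lambda/p$, and that $M$ contains an element $g=1+p^mX$ with $m\geq 2$. Let
$$
a=\sigma_1\otimes v_1+\cdots+\sigma_k\otimes v_k\in H^n(F,D_1),
$$
where the $\sigma_i$ are symbols which are linearly independent over $F_\rho$, and where $v_1$ is a nonzero element of $X(\Lambda/p)$. Then the image of $a$ in $H^n(F,D)$ has splitting fields of every level greater than $m$.
\end{proposition}
\pf
Fix $j\geq 0$. Let $K\subset F_\rho$ be the fixed field of the closed subgroup of $M$ generated by $g^{p^j}$. For $\gamma\in\Gamma_K$ we have $\rho(\gamma)=g^{up^j}$ for a unique $u\in\Z_p$. Put $\lambda(\gamma)=u\bmod p$. This is a nonzero element of $H^1(K)$ which dies over $F_\rho$, and by (\ref{power}),
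$$
\rho(\gamma)\equiv 1+p^{m+j}\lambda(\gamma)X\pmod{p^{m+j+1}} .
$$
The same congruence then holds over every extension of $K$.

Apply Lemma \ref{slot} with $K_\infty=F_\rho$. We obtain a field $L$ over which
$$
a_L=(\lambda\cup(t_2,\ldots,t_n))\otimes v_1\neq 0 .
$$
By Lemma \ref{coboundary} this class survives in $H^n(L,D_{m+j})$ and dies in $H^n(L,D_{m+j+1})$. So $L$ is a splitting field of level $m+j+1$.
\eop

\begin{theorem}\label{dichotomy}
Let $D$ be a divisible module over $F$. Then every class in $H^n(F',D)$, for every extension $F'/F$, is bounded if and only if the monodromy group $M$ is finite. If $M$ is infinite, there is an unbounded class over a finitely generated extension of $F$.
\end{theorem}
\pf
The monodromy group over $F'$ is a subgroup of $M$, so the finite case is Proposition \ref{finite}.

Suppose that $M$ is infinite. After a finite extension of $F$ we may assume that $\mu_p\subset F$ and that $M$ acts trivially on $\Lambda/p^2$. The group $M$ is still infinite, so it contains an element $1+p^mX$ with $m\geq 2$ and $X$ nonzero modulo $p$. Choose a nonzero $v\in X(\Lambda/p)$. The rational function field $F'=F(x_1,\ldots,x_n)$ has the same monodromy group as $F$, and the symbol $(x_1,\ldots,x_n)$ is nonzero over $F'_\rho=F_\rho(x_1,\ldots,x_n)$. Apply Proposition \ref{levels} to $(x_1,\ldots,x_n)\otimes v$.
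\eop

If $X$ is invertible, there is no longer any need to choose the class.

\begin{theorem}\label{all}
Suppose that $M$ contains an element $g=1+p^mX$ with $m\geq 2$ and $X\in GL(\Lambda)$. Then every class $\alpha\in H^n(F,D)$ which is nonzero over $F_\rho$ is unbounded.
\end{theorem}
\pf
By Lemma \ref{choice} we may replace $F$ by a finite extension $F'$, provided that $\alpha$ remains nonzero over $F'_\rho=F'F_\rho$. The hypothesis on $M$ is preserved: the new monodromy group is open in $M$, so it contains a positive power of $g$, and this power has the required form by (\ref{power}). First adjoin $\mu_p$. This has degree prime to $p$, so it does not kill $\alpha$ over $F_\rho$.

Next we arrange that $\alpha$ has order $p$ over $F_\rho$. Choose a finite Galois extension $N/F_\rho$ which splits $\alpha$, and let $N_0$ be the fixed field of a Sylow $p$-subgroup. By the transfer, $\alpha$ is nonzero over $N_0$. There is a tower of extensions of degree $p$ leading from $N_0$ to $N$. Let $N_1$ be the last field in the tower over which $\alpha$ is nonzero. By the transfer again, $\alpha$ has order $p$ over $N_1$. We can write $N_1=F'F_\rho$ with $F'/F$ finite, and we replace $F$ by $F'$.

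Over $F_\rho$ the class $\alpha$ is now the image of a nonzero element $a$ of $H^n(F_\rho,D_1)=H^n(F_\rho)\otimes\Lambda/p$. By (NR) the vector space $H^n(F_\rho)$ has a basis consisting of symbols. Hence
$$
a=\sigma_1\otimes v_1+\cdots+\sigma_k\otimes v_k
$$
with $k\geq 1$, with linearly independent symbols $\sigma_i$, and with all $v_i\neq 0$. Galois cohomology commutes with increasing unions of fields. So there is a finite extension of $F$ inside $F_\rho$ over which $\Lambda/p$ is a trivial module, the $\sigma_i$ are defined as symbols, and $a$ maps to $\alpha$. Replace $F$ by this extension, which does not change $F_\rho$. Since $X$ is invertible we have $v_1\in X(\Lambda/p)$, and Proposition \ref{levels} applies.
\eop

\heading{Higher Brauer groups}

For the twists of $\Q_p/\Z_p$, the hypothesis that $\alpha$ survives over $F_\rho$ is automatic. The following lemma is due to Kahn \cite{Kahn}, granting (NR). We include the proof, whose last step is Tate's lemma.

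\begin{lemma}\label{tate}
Suppose that $F$ contains $\mu_p$, and $\mu_4$ if $p=2$. Put $F_\infty=F(\mu_{p^\infty})$. If $j\neq n-1$, then the restriction map
$$
H^n(F,\Q_p/\Z_p(j))\to H^n(F_\infty,\Q_p/\Z_p(j))
$$
is injective.
\end{lemma}
\pf
We may assume that $F_\infty\neq F$. Then $\Gal(F_\infty/F)\cong\Z_p$; let $\gamma$ be a topological generator. This group has cohomological dimension $1$. By the Hochschild--Serre spectral sequence the kernel is therefore $H^1(\Z_p,N)=N/(\gamma-1)N$, where by Lemma \ref{bk}
$$
N=H^{n-1}(F_\infty,\Q_p/\Z_p(j))=K^M_{n-1}(F_\infty)\otimes\Q_p/\Z_p(i),\qquad i=j-n+1\neq 0 .
$$
An element $x$ of $K^M_{n-1}(F_\infty)$ is fixed by $\gamma^q$ for some power $q$ of $p$. For $u\in\Q_p/\Z_p(i)$ we then have
$$
(\gamma^q-1)(x\otimes u)=x\otimes(\chi(\gamma)^{iq}-1)u .
$$
The $p$-adic integer $\chi(\gamma)^{iq}-1$ is nonzero, so multiplication by it is surjective on $\Q_p/\Z_p(i)$. Thus every $x\otimes u$ lies in $(\gamma^q-1)N\subset(\gamma-1)N$.
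\eop

\begin{theorem}\label{twists}
Suppose that $F(\mu_{p^\infty})$ is an infinite extension of $F$, and that $\sqrt{-1}\in F$ if $p=2$. Let $n\geq 2$ and $j\neq n-1$. Then every nonzero class in $H^n(F,\Q_p/\Z_p(j))$ is unbounded, and so has no generic splitting.
\end{theorem}
\pf
Adjoining $\mu_p$ does not kill the class, so by Lemma \ref{choice} we may assume that $\mu_p\subset F$. Here $\rho=\chi^{j-n+1}$, and $M$ is an infinite closed subgroup of $\Z_p^\times$. It therefore contains an element $1+p^mX$ with $m\geq 2$ and $X$ a unit. Since $F_\rho\subset F(\mu_{p^\infty})$, the class is nonzero over $F_\rho$ by Lemma \ref{tate}. Apply Theorem \ref{all} and Corollary \ref{nogeneric}.
\eop

\begin{corollary}\label{brauer}
Let $F$ be finitely generated over $\Q$. Let $\beta$ be a class in $H^n(F,\Gm)$ with $n\geq 3$, or in $H^n(F,\Q/\Z(j))$ with $n\geq 2$ and $j\neq n-1$. If $\beta$ is nonzero over $F(\sqrt{-1})$, then it has no generic splitting.
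\end{corollary}
\pf
The quotient of $\overline{L}^\times$ by its torsion is a $\Q$-vector space. Hence $H^n(L,\Gm)=H^n(L,\Q/\Z(1))$ for $n\geq 2$ and all $L$, and the first case is contained in the second.

Choose $p$ such that the $p$-primary component $\alpha$ of $\beta$ is nonzero over $F(\sqrt{-1})$. Over the fixed field of a Sylow pro-$p$ subgroup of $\Gamma_{F(\sqrt{-1})}$, the class $\alpha$ is nonzero and the other components of $\beta$ vanish. The same is then true over some finite extension $F'$ of $F(\sqrt{-1})$. As $F'$ is finitely generated, Theorem \ref{twists} applies to it. So the level is unbounded on the collection ${\cal L}$ of splitting fields of $\alpha$ which contain $F'$.

Every member of ${\cal L}$ splits $\beta$, and every splitting field of $\beta$ splits $\alpha$. A generic splitting of $\beta$, in any of our senses, would therefore put ${\cal L}$ in one of the cases of Proposition \ref{bounds}. This is impossible.
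\eop

The case $n=2$, $j=0$ has a concrete meaning. Consider continuous representations, the complex groups being given the discrete topology. The obstruction to lifting $\Gamma_L\to PGL_r(\C)$ to $GL_r(\C)$ lies in $H^2(L,\C^\times)=H^2(L,\Q/\Z)$. We obtain:

\begin{corollary}
Let $F$ be finitely generated over $\Q$, and let $\Gamma_F\to PGL_r(\C)$ be a projective representation which does not lift over $F(\sqrt{-1})$. There is no $F$-scheme of finite type which has a point in exactly those fields over which the representation lifts.
\end{corollary}
\eop

For an example take $F=\Q(x,y)$, and embed $\Gal(F(\sqrt x,\sqrt y)/F)$ in $PGL_2(\C)$ as the Klein four-group. Any lifts of the two generators anticommute. So the representation does not lift over $\C((x))((y))$, whose absolute Galois group is abelian.

\medskip\noindent
{\em Remark:} The hypotheses on $j$ and on the roots of unity in Theorem \ref{twists} cannot be dropped. If $j=n-1$, or if $\mu_{p^\infty}\subset F$, the monodromy is trivial. By Proposition \ref{finite} the image of a symbol modulo $p$ then has the same splitting fields as the symbol itself, and a norm variety is a $p$-generic splitting variety for it.

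\heading{Other groups}

Let $G$ be a commutative algebraic group over $F$, with identity component $G^0$. Suppose that $p$ does not divide the order of $G/G^0$, and let $D$ be the $p$-primary torsion of $G^0(\overline F)$. The group $G^0(\overline L)$ is divisible, so its quotient by its torsion is a $\Q$-vector space. It follows that $H^n(L,D)$ is the $p$-primary part of $H^n(L,G)$, for all $L$ and all $n\geq 2$.

\begin{theorem}\label{groups}
Let $G$ be a commutative algebraic group over a field $F$ finitely generated over $\Q$, and let $n\geq 2$. Suppose either that $G$ is not affine, or that $n\geq 3$ and $G$ contains a nontrivial torus. Then over some finitely generated extension $F'/F$ there is a class in $H^n(F',G)$ with no generic splitting.
\end{theorem}
\pf
By Chevalley's theorem $G^0$ is an extension of an abelian variety $A$ by the product of a torus $S$ and a vector group. With $p$ as above, $D$ is a divisible module, and its Tate module is an extension of $T_pA$ by $T_pS$. The character $\chi$ has infinite image, since $F$ is finitely generated.

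If $G$ is not affine then $d=\dim A>0$. By the Weil pairing the determinant of $T_pA$ is $\chi^d$. So the quotient $T_pA(1-n)$ of $\Lambda$ has determinant $\chi^{d(3-2n)}$, and $M$ is infinite.

If $S\neq 1$, then an open subgroup of $\Gamma_F$ acts on the submodule $T_pS(1-n)$ of $\Lambda$ by $\chi^{2-n}$. For $n\geq 3$ it follows again that $M$ is infinite. Now apply Theorem \ref{dichotomy} and Corollary \ref{nogeneric}.
\eop

In the cases which are left, $G$ is affine. It is then the product of a group of multiplicative type and a vector group, and the vector group has no higher cohomology. For $n=2$ generic splitting varieties exist, by Krashen's theorem. For $n\geq 3$ the group of multiplicative type is finite.

\subheading{Abelian varieties}

Here we can again treat classes which are given in advance. We also get examples over fields containing all roots of unity.

\begin{theorem}\label{abelian}
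Suppose that either
\newline
(1)\, $F$ is finitely generated over $\Q$ and $A$ is a nonzero abelian variety; or
\newline
(2)\, $F$ is finitely generated over $\C$ and $A$ is an elliptic curve whose $j$-invariant is not in $\C$.
\newline
Let $n\geq 2$. Then a $p$-primary class in $H^n(F,A)$ which is nonzero over $F(A[p^\infty])$ has no generic splitting.
\end{theorem}
\pf
In both cases $F(A[p^\infty])$ contains $\mu_{p^\infty}$, and hence contains $F_\rho$. It is enough to check the hypothesis on $M$ in Theorem \ref{all}.

In case (1) the image of $\Gamma_F$ in $GL(T_pA)$ contains an open subgroup of the homotheties. This is Bogomolov's theorem \cite{Bogomolov} when $F$ is a number field. It follows in general by specializing at a closed point of a normal variety over which $A$ extends to an abelian scheme. An element acting on $T_pA$ by the scalar $c$ acts on $\Z_p(1)$ by $c^2$, hence on $\Lambda$ by $c^{3-2n}$. Take $c\neq 1$ sufficiently close to $1$.

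In case (2) the twist is trivial and $M$ is open in $SL_2(\Z_p)$ \cite{Igusa}. For large $m$ it contains the diagonal matrix with entries $c=1+p^m$ and $c^{-1}$. This is $1+p^mX$, where $X$ is diagonal with entries $1$ and $-c^{-1}$.
\eop

For example, let $E$ be the Legendre curve with parameter $t$, over $F=\C(t,x,y)$, and let $v$ be a point of order $2$. The image of $(x,y)\otimes v$ in $H^2(F,E)$ has no generic splitting.

\subheading{The splitting stack}

A class $\alpha\in H^n(F,G)$ always has a generic splitting {\em stack}. Represent $\alpha$ by a morphism $\mathrm{Spec}\,F\to K(G,n)$, and let ${\cal S}_\alpha$ be its homotopy fiber product with the base point. This is an $(n-1)$-stack, and it has an $L$-point if and only if $\alpha_L=0$. Over a finite extension which splits $\alpha$ it becomes $K(G,n-1)$. It is therefore a geometric stack of finite type, by \cite{Simpson} Lemma 2.10 and Corollary 2.5.

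For a $1$-stack of finite type with affine stabilizers, Aizenbud and Avni \cite{AA} construct an atlas which is surjective on points with values in any perfect field. In particular some scheme of finite type has points in exactly the same fields as the stack. Even this weaker conclusion needs both hypotheses.

\begin{corollary}
There are geometric stacks ${\cal S}$ of finite type over a field, of each of the following kinds, such that no scheme of finite type has points in exactly the same extension fields as ${\cal S}$:
\newline
(1)\, a gerbe banded by an elliptic curve, over $\C(t,x,y)$;
\newline
(2)\, a $2$-stack which is a form of $K(\Gm,2)$, over $\Q(\mu_p)(x,y,z)$.
\end{corollary}
\pf
Take ${\cal S}_\alpha$ for the class following Theorem \ref{abelian}, and for the image of $(x,y,z)$ in $H^3(F,\Gm)$. The latter is nonzero over $\C(x,y,z)$ by Lemma \ref{bk}, so Corollary \ref{brauer} applies to it.
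\eop

\subheading{The remaining case}

All of our examples come from infinite monodromy, and Proposition \ref{finite} shows that the level gives no obstruction without it. What is left of the existence problem is the following, which I do not know how to answer.

\begin{question}
Let $G$ be a finite Galois module of $p$-power order, and let $n\geq 3$. Does every class in $H^n(F,G)$ have a $p$-generic splitting variety?
\end{question}

By Theorem \ref{dichotomy} and Proposition \ref{finite}, a positive answer would imply the following. A divisible module has $p$-generic splitting varieties for all classes of degree $n$, over all extension fields, if and only if its monodromy group in degree $n$ is finite. The ``only if'' part is what we have proved.

\end{document}
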